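\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BC}{\mathbb C}
\newcommand{\w}{\mathcal W}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\FP}{FP}
\DeclareMathOperator{\tr}{tr}
\newcounter{prop}
\newenvironment{prop}{\refstepcounter{prop}\par\medskip\noindent
  \textsc{Proposition \theprop.}\ \itshape}{\par\medskip}

\title{\bf The A-D-E Classification of\\ Local Logarithmic Conformal Field Theories\\ at $c=c_{p,1}$}
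\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We classify the local bulk theories of central charge $c_{p,1}=13-6(p+p^{-1})$, $p\geq2$, whose left and right symmetries contain simple $C_2$-cofinite algebras that are sums of degenerate Virasoro representations. The logarithmic theories correspond bijectively to conjugacy classes of finite subgroups of $\mathrm{PSL}(2,\BC)$ with an admissible sign character. For even $p$ there is one theory for each subgroup. For odd $p$ there are three further infinite series. All remaining theories are free bosons with background charge. We compute every partition function and show that it determines the logarithmic theory.
\end{abstract}

\section{Introduction}

We study conformal field theories (CFT) of central charge $c_{p,1}$, with $p\geq 2$ an integer, whose chiral symmetry is built from degenerate Virasoro representations.

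The basic example of such a symmetry is the triplet algebra $\w=\w(2,2p-1,2p-1,2p-1)$ \cite{Kau91}. M.~Flohr \cite{Flo95} found modular invariants for it and proposed that the logarithmic theories repeat the \emph{A-D-E} pattern of the $c=1$ models \cite{Gin88}. His argument concerns torus amplitudes only. It does not decide which invariants belong to a local operator algebra, nor whether the list is complete.

Several parts of this picture have since been established. H.G.~Kausch gave the \emph{A-D-E} orbifolds at $p=2$ \cite{Kau95}. The diagonal bulk theory was obtained for $p=2$ in \cite{GaKa99} and for all $p$ in \cite{GaRu08}. The fixed point algebras $\w^\Gamma$ were studied in \cite{ALM13}, and their representation categories were determined for cyclic $\Gamma$ in \cite{CMY22}. The nearest classification theorems concern other settings: rational theories at $c=1$ \cite{GaRa26,CGG26,Xu26}, and exact module categories over the small quantum group at roots of unity of odd order \cite{NSS25}. The triplet algebra belongs to a root of even order. To our knowledge, its bulk theories have not been classified for general $p$, and neither have those of its orbifolds.

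The aim of this paper is to give this classification for all $p$ and all $\Gamma$, allowing different symmetries on the left and on the right. We first determine the chiral algebras and all their extensions. We then find every way of gluing a left to a right half, and compute the partition functions. The main result is proposition \ref{main}. It proves a corrected form of Flohr's proposal: some of his invariants belong to no local theory of this class, and for odd $p$ three series have to be added. Each proposition is stated at the end of its derivation.

\subsection{The $c_{p,1}$ models}

We use the language of finite tensor categories \cite{EGNO15}. Modular categories need not be semisimple, $\FP$ is the Frobenius-Perron dimension, and $\theta=e^{2\pi iL_0}$ is the twist. We put $G=\mathrm{PSL}(2,\BC)$. The following results are known.

\medskip\noindent\textbf{(W1)} \cite{McYa20,GaNe21}.
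The degenerate irreducible Virasoro modules $L_{r,s}$, $r\geq1$, $1\leq s\leq p$, have weights $h_{r,s}=((rp-s)^2-(p-1)^2)/4p$. They are the simple objects of a ribbon category $\cR$, equivalent to the representation category of Lusztig's quantum $\mathrm{SL}(2)$ at $\xi=e^{\pi i/p}$. The module $L_{r,s}$ corresponds to the highest weight $\lambda=(r-1)p+s-1$. Up to inversion, the braiding of vectors of weights $\mu,\nu$ is
\begin{equation}\label{braid}
 c(v\otimes w)=\xi^{-\mu\nu/2}\Big(w\otimes v+\sum_{k=1}^{p-1}c_k\,F^kw\otimes E^kv\Big),\qquad c_1\neq0 .
\end{equation}
The $L_{r,1}$ with $r$ odd span a copy of $\Rep G$. The triplet algebra is the function algebra $\cO(G)$ in it, and $\mathrm{Aut}\,\w=G$.

\medskip\noindent\textbf{(W2)} \cite{AdMi08,TsWo13,McYa20,GaNe21}.
The algebra $\w$ is simple and $C_2$-cofinite, and $\cC=\Rep\w$ is modular with $\FP\cC=2p^3$. It is the category of finitely generated $\w$-modules in the direct limit completion of $\cR$. Induction $I:\cR\to\cC$ is exact and braided. The simple objects are $X_s^\pm$, $1\leq s\leq p$, with $\FP X_s^\pm=s$. The module $I(L_{r,s})$ consists of $r$ copies of $X^+_s$ for odd $r$, and of $X_s^-$ for even $r$. The invertible objects are $\one=X_1^+$ and $J=X_1^-$, and $X_s^-=J\otimes X_s^+$. The quantum dimensions of $J$ and $X_2^+$ are $(-1)^{p-1}$ and $-2\cos(\pi/p)$. The product $X_{p-1}^+\otimes X_{p-1}^+$ is a sum of $\one$ and projective covers of modules $X_s^+$. The group $\mathrm{SL}(2,\BC)$ acts on $X_s^\pm$ and on its projective cover, compatibly with its action on $\w$, and $-1$ acts as $\pm1$.

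\medskip\noindent\textbf{(W3)} \cite{NaTs09,McYa20}.
The projective cover $P$ of $\one$ is also its injective hull, and $L_0$ is not diagonalizable on it. It is induced from $\cR$, with layers $\one$, $I(L_{2,p-1})=\BC^2\otimes X_{p-1}^-$ and $\one$. Hence the non-split extensions $0\to\one\to A\to X_{p-1}^-\to0$ form, up to isomorphism of $A$, a projective line with the standard action of $G$. One of them is the lattice algebra $\Lambda_1$ of $\sqrt{2p}\,\BZ$ with background charge. Its stabilizer is a Borel subgroup, which contains the torus $T$ of charge rotations.

\medskip\noindent\textbf{(W4)} \cite{CMY22}.
We normalize charges so that the Fock module of charge $t$ has weight $t(t-2p+2)/4p$. For $\BZ_n\subset T$ put
\begin{equation}
 \Lambda_n=\Lambda_1^{\BZ_n},\qquad N=pn^2,\qquad \beta=(p-1)n .
\end{equation}
The lattice algebra $\Lambda_n$ has the simple modules $\cF_j$, $j\in\BZ_{2N}$, with charges in $j/n+2pn\BZ$. Their self-braiding is $e^{2\pi ij^2/4N}$, their twist is $e^{2\pi ij(j-2\beta)/4N}$, and their character is $\Theta_{j-\beta,N}/\eta$, where $\Theta_{j,N}=\sum_{k\in\BZ} q^{(2Nk+j)^2/4N}$.

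The category $\Rep\w^{\BZ_n}$ is modular. Its $2N$ simple objects are the socles of the $\cF_j$. If $n\nmid j$, then $\cF_j$ is simple and projective. If $j=n((1-r)p+s-1)$, with $r\in\BZ_{2n}$ and $1\leq s\leq p$, we call the socle $X_{r,s}$. For $s=p$ it is projective and equals $\cF_j$. For $s<p$ the quotient $\cF_j/X_{r,s}$ is $X_{r+1,p-s}$, and the projective cover of $X_{r,s}$ has the composition factors $X_{r,s}$ (twice) and $X_{r\pm1,p-s}$. Also $X_{r,1}\otimes X_{r',s}=X_{r+r'-1,s}$.

Inducing to $\w$, one finds that the $g$-twisted $\w$-modules form a semisimple category for $1\neq g\in\BZ_n$. Its simple objects are the $2p$ modules $\cM_t$ with charges in $t+2p\BZ$, where $t$ runs through a non-zero class modulo $\BZ$ determined by $g$. They satisfy $J\otimes\cM_t=\cM_{t+p}$.

\medskip\noindent\textbf{(W5)} \cite{Ada03}.
The zero mode of the neutral member $W^0$ of the triplet acts on the top state of charge $t$ as a non-zero multiple of $\binom{t}{2p-1}$.

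\subsection{Local bulk theories}

Conformal extensions of a chiral algebra are the commutative algebras $A$ with $\theta_A=\id$ in its representation category $\cB$. Their representations are the local $A$-modules $\cB_A^\loc\subset\cB_A$ \cite{CKM17,CMY20}. By an \emph{extension} we always mean a simple one, that is, one without proper non-zero ideals. We need two general results for a finite braided category $\cB$.

\medskip\noindent\textbf{(A1)} \cite{CSZ25}.
An algebra is exact iff it has no non-zero nilpotent ideal, iff it is a product of simple algebras.

\medskip\noindent\textbf{(A2)} \cite{ShYa24}.
If $A$ is simple and commutative, then $\cB_A$ is a finite tensor category of dimension $\FP\cB/\FP A$. If moreover $\cB$ is non-degenerate, then $\cB_A^\loc$ is non-degenerate of dimension $\FP\cB/(\FP A)^2$, and the Drinfeld center of $\cB_A$ is $\cB\boxtimes(\cB_A^\loc)^\rev$. The right adjoint of a central tensor functor maps $\one$ to a simple commutative algebra.

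\medskip
A simple commutative algebra has $\Hom(\one,A)=\BC$. It has no non-zero nilpotent subobject, since by commutativity such a subobject generates a nilpotent ideal. By (A1) its subalgebras are therefore simple.

Let $V$ and $\bar V$ be simple $C_2$-cofinite vertex operator algebras of central charge $c_{p,1}$ which are direct sums of modules $L_{r,s}$. Their representation categories will be shown to be modular in section 2. A \emph{bulk theory} is a simple commutative algebra
\begin{equation}
 \cH\in\Rep V\boxtimes(\Rep\bar V)^\rev,\qquad\theta_\cH=\id,
\end{equation}
whose only local modules are sums of copies of $\cH$. These conditions express locality, integer spin and maximality. They are the usual algebraic description of a full CFT as a Lagrangian algebra, cf.\ \cite{KoRu09,ShYa26}. The theory is \emph{logarithmic} if $L_0$ is not diagonalizable on $\cH$. Its partition function is $Z=\tr_\cH q^{L_0-c/24}\bar q^{\bar L_0-c/24}$.

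Let $A_1\boxtimes\one$ and $\one\boxtimes A_2$ be the largest subobjects of $\cH$ of these forms. They are subalgebras, so $A_1$ and $A_2$ are extensions of $V$ and $\bar V$. We call them the \emph{chiral algebras} of $\cH$. Two theories are isomorphic if they become isomorphic algebras after identifying their chiral algebras.

We now adapt the gluing argument of \cite{DNO13} from the semisimple case. Put $\cE_i=\Rep A_i$. Then $\cH$ is a simple commutative algebra in $\cE_1\boxtimes\cE_2^\rev$, with the same local modules. By (A2), the category $\cE$ of all its modules there has dimension $(\FP\cE_1\FP\cE_2)^{1/2}$. Let $F_i:\cE_i\to\cE$ be the free module functors. Maximality of $A_1$ gives
\[
 \Hom(F_1X,F_1Y)=\Hom((Y^*\otimes X)\boxtimes\one,\cH)=\Hom(X,Y),
\]
and likewise for $F_2$. So both functors are fully faithful, and $\FP\cE_i\leq\FP\cE$. Equality must hold in both cases, so both are equivalences \cite[\S6.3]{EGNO15}. The half-braidings of $F_1X$ with $F_2Y$ and of $F_2Y$ with $F_1X$ are mutually inverse. Hence $\varphi=F_2^{-1}F_1:\cE_1\to\cE_2$ is braided.

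The algebra $\cH$ is recovered by applying to $\one$ the right adjoint of the central functor $X\boxtimes\varphi Y\mapsto X\otimes Y$. Thus
\begin{equation}\label{adj}
 \Hom(X\boxtimes\varphi Y,\cH)=\Hom(X\otimes Y,\one).
\end{equation}
Conversely, any braided equivalence $\varphi$ defines in this way a simple commutative algebra of dimension $\FP\cE_1$, which is maximal by (A2).

Suppose that the $\cE_i$ are ribbon. Every $f:X\otimes Y\to\one$ then satisfies $f(\theta_X\otimes\id)=f(\id\otimes\theta_Y)$. By (\ref{adj}), $\theta_\cH=\id$ holds if $\varphi$ preserves twists. Taking for $f$ an evaluation shows the converse. The same choice shows that a polynomial in $e^{2\pi iL_0}$ which vanishes on $\cH$ vanishes on all of $\cE_1$. Finally, inserting projective covers $P_X,P_Y$ of simple objects into (\ref{adj}) shows that $X\boxtimes\varphi Y$ has multiplicity $[P_Y^*:X]$ in $\cH$. In a ribbon category of modules the dual is the contragredient, which has the same character $\chi$. We obtain

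\begin{prop}\label{glue}
A bulk theory is determined by its chiral algebras and a braided equivalence $\varphi:\Rep A_1\to\Rep A_2$. If these categories are ribbon, exactly the ribbon equivalences occur, and
\begin{equation}\label{Zsum}
 Z=\sum_{Y\ \mathrm{simple}}\chi(P_Y)\,\overline{\chi(\varphi Y)} .
\end{equation}
\end{prop}

\section{Chiral Algebras and Representations}

\subsection{Degenerate local fields}

We first ask which degenerate fields can occur in a simple commutative algebra. Let $L=L_{r,s}$ have highest weight $\lambda$, and assume $\lambda^2\notin4p\BZ$. On the quantum group side, let $S$ be the tensor algebra of $L$ modulo the image of $\id-c_{L,L}$. We claim that $S$ vanishes in high degrees.

By the tensor product formula $L_{r,s}=L_{r,1}\otimes L_{1,s}$, the module $L$ has a basis $a_{i,j}$, $0\leq i<r$, $0\leq j<s$, of weights $\lambda-2pi-2j$. Up to non-zero factors, $E$ and $F$ map $a_{i,j}$ to $a_{i,j-1}$ and $a_{i,j+1}$, where $a_{i,-1}=a_{i,s}=0$. Order the basis by increasing $j$, and by $i$ for equal $j$. Fix $a=a_{i,j}$, and let $Q\subset S$ be the ideal generated by the earlier basis vectors. We use the relations given by (\ref{braid}).

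\begin{itemize}
\item Take $v=a$. Since $E^ka\in Q$ for $k\geq1$, the element $a$ commutes modulo $Q$ with every basis vector, up to a non-zero scalar.
\item Let $j=0$ or $j=s-1$, and take $v=w=a$. Then $a^2=\xi^{-\mu^2/2}a^2$, where the weight $\mu$ of $a$ is $\pm\lambda$ modulo $2p$. As $\mu^2\equiv\lambda^2\not\equiv0$ modulo $4p$, we get $a^2=0$.
\item Let $0<j<s-1$, and take $v=a_{i,j+1}$, $w=a_{i,j-1}$. The term $k=1$ is a non-zero multiple of $a^2$, and all other terms of the relation lie in $Q$. So $a^2\in Q$.
\end{itemize}
Therefore $(Q+SaS)^2\subset Q$. By induction $S$ vanishes in all degrees $k\geq2^{rs}$, as claimed.

For a morphism from $L$ to a commutative algebra, the $k$-fold product factors through the degree $k$ part of $S$. So the image is nilpotent, and it is zero if the algebra is simple. The same holds for $I(L)$ in $\cC$, because $I$ is exact and braided.

A field in an extension must thus satisfy $\lambda^2\in4p\BZ$. It also has integer weight, and $h_{r,s}\equiv(\lambda^2-2\lambda(p-1))/4p$ modulo $\BZ$. Hence $2p$ divides $\lambda(p-1)$, so $\lambda=pk$ with $k(p-1)$ even and $k^2p\in4\BZ$. For odd $k$ these two conditions contradict each other. So $\lambda\in2p\BZ$, which means that $s=1$ and $r$ is odd.

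In particular, our algebra $V$ is an ordinary commutative algebra with a rational $G$-action and no invariant ideals. Such an algebra is $\cO(G/\Gamma)$ with $\Gamma$ reductive, cf.\ \cite{Mag87}. We recall the argument. As $V$ has countable dimension, it has a $\BC$-point, which embeds it in $\cO(G)$. Its field of fractions is then $\BC(G/\Gamma)$ for a closed subgroup $\Gamma$. The denominators of a finite-dimensional submodule of $\cO(G/\Gamma)$ form a non-zero invariant ideal of $V$, so $V=\cO(G/\Gamma)$. The orbit $G/\Gamma$ is open in the spectrum of a large finitely generated invariant subalgebra, and the ideal of its complement generates $V$. So $G/\Gamma$ is affine, and $\Gamma$ is reductive by Matsushima's criterion.

If $\Gamma$ is infinite, it contains a conjugate of $T$. Then $V=\w^\Gamma$ is a conformal subalgebra of the free boson and has irreducible modules of every weight. This contradicts $C_2$-cofiniteness. We have shown

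\begin{prop}\label{deg}
The only simple subobject of an extension of $\w$ is $\one$. A simple $C_2$-cofinite vertex operator algebra which is a direct sum of modules $L_{r,s}$ is isomorphic to $\w^\Gamma$ with $\Gamma\subset G$ finite.
\end{prop}

\subsection{Representations of the algebras $\w^\Gamma$}

Conversely, let $\Gamma\subset G$ be finite. The fixed points of a finite group in a simple $C_2$-cofinite algebra of CFT type are $C_2$-cofinite \cite{Rie26}. So $\cB_\Gamma=\Rep\w^\Gamma$ is a finite braided monoidal category \cite{Hua09}. It contains $\Rep\Gamma$, in which $\w$ is the algebra of functions on $\Gamma$. By \cite{McR21a},
\begin{equation}
 \cD=(\cB_\Gamma)_\w=\bigoplus_{g\in\Gamma}\cD_g,\qquad\cD_1=\cC,
\end{equation}
is the $\Gamma$-crossed braided category of twisted $\w$-modules, and $\cB_\Gamma$ is its equivariantization. We write $U:\cB_\Gamma\to\cD$ for the free module functor, which forgets the equivariant structure.

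An object of $\cD_g$ already lies in the corresponding category for the cyclic group $\langle g\rangle$. It therefore has a dual, by (W4) and (A2). Hence $\cD$ and $\cB_\Gamma$ are rigid. For a simple, self-contragredient, $C_2$-cofinite algebra of CFT type, rigidity implies modularity \cite{McR21b}. By (A2), $\FP\cB_\Gamma=2p^3|\Gamma|^2$.

The simple objects of $\cB_\Gamma$ correspond to orbits of simple objects of $\cD$, together with suitable projective representations of the stabilizers. We need these stabilizers. After conjugation $\Gamma$ is a group of rotations of the sphere. So each $g\neq1$ lies in a unique maximal cyclic subgroup $\Delta_g$, the rotations about its axis. Take $\Delta_g=\Gamma\cap T$. This group fixes each $\cM_t\in\cD_g$.

Any other element which fixes $\cM_t$ must commute with $g$. Then $g^2=1$, so $t\in\frac12+\BZ$, and the element is a Weyl reflection, which maps $W^0$ to $-W^0$. But the top space of $\cM_t$ is one-dimensional, and the zero mode of $W^0$ does not vanish on it by (W5). So the stabilizer is exactly $\Delta_g$. We collect these results.

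\begin{prop}\label{reps}
The category $\cB_\Gamma$ is modular. Let $\tilde\Gamma\subset\mathrm{SL}(2,\BC)$ be the preimage of $\Gamma$. The untwisted simple objects are
$X(\rho)=\Hom_{\tilde\Gamma}(\rho,X)$, where $X=X_s^\pm$ and $\rho$ is irreducible with $\rho(-1)=\pm1$. Their projective covers are $\Hom_{\tilde\Gamma}(\rho,P_X)$. The twisted simple objects are projective. They are the $|\Delta_g|$ eigenspaces of $\Delta_g$ on $\cM$, where $\cM\in\cD_g$, $g\neq1$, runs through representatives of the orbits of simple twisted modules. Each such orbit has length $|\Gamma|/|\Delta_g|$.
\end{prop}

\subsection{Extensions}

We will twice use the following observation. Let $\delta:M\otimes M'\to\one$ be non-degenerate, with $M\neq0$, and suppose that some $\delta':M'\otimes M\to\one$ satisfies
\begin{equation}\label{inv}
 \delta\otimes\id_M=\id_M\otimes\delta' .
\end{equation}
Then $M$ is invertible. Indeed, composing with the copairing $b:\one\to M'\otimes M$ of $\delta$ gives $\id_{M'\otimes M}=b\circ\delta'$.

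Let $A\neq\one$ be an extension of $\w$. Its socle is $\one$ by proposition \ref{deg}, so $A\subset P$. Since $\theta_A=\id$, we have $A\neq P$. Thus $A/\one$ consists of one or two copies of $M=X_{p-1}^-$. With two copies, $\FP\cC_A=2p^3/(2p-1)$ would not be an algebraic integer. So there is one copy. By (W3) we may apply an element of $G$ and assume $A=\Lambda_1$ as a module, with the same unit.

The products of $A$ and $\Lambda_1$ differ by a map $\delta:M\otimes M\to A$. It takes values in $\one$, because $\Hom(M\otimes M,M)=0$ by (W2). Subtracting the two associativity laws and projecting to $M$ gives (\ref{inv}) with $\delta'=\delta$. If $\delta\neq0$, then $M$ is invertible, and commutativity forces $c_{M,M}=\id$. Then no symmetric power of $M$ vanishes. This contradicts section 2.1, since $M\neq\one$ has integer weight. Hence $A=\Lambda_1$ as an algebra.

Now let $A$ be an extension of $\w^\Gamma$. Its largest subobject in $\Rep\Gamma$ is a simple algebra, hence equal to $\w^\Delta$ for a subgroup $\Delta$. Replacing $\Gamma$ by $\Delta$, we may assume that this subobject is $\one$. Let $A'\subset A$ be the untwisted part, which is a subalgebra. The largest nilpotent ideal of $U(A')\in\cC$ is $\Gamma$-invariant. It therefore comes from an ideal of $A'$ and vanishes. Also $\Hom(\one,UA')=\Hom(\w,A')=\BC$. By (A1), $U(A')$ is an extension of $\w$, and there are two cases.

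Suppose $U(A')=\one$. The product of $A$ followed by the projection to $A'=\one$ is a non-degenerate pairing, since its radical is a proper ideal. So the product pairs the components $U(A)_g$ and $U(A)_{g^{-1}}$ non-degenerately. Associativity is (\ref{inv}), so each non-zero component is invertible. For $g\neq1$ the category $\cD_g$ has no invertible object, because it is semisimple and $\cD_1$ is not. Hence $A=\one$.

Suppose instead that $U(A')$ is conjugate to $\Lambda_1$. Then $\Gamma$ fixes a point of the projective line in (W3). After conjugation we have $\Gamma=\BZ_n\subset T$ and $U(A')=\Lambda_1$. As $\mathrm{End}_\cC(\Lambda_1)=\BC$, the algebra $\Lambda_1$ has only one equivariant structure, so $A'=\Lambda_n$. Thus $A$ is the sum of the $\cF_j$ over a subgroup of $\BZ_{2N}$, of order $d$ say. Commutativity gives $d^2\mid pn^2$, and $\theta_A=\id$ then gives $d\mid(p-1)n$. Since $p$ and $p-1$ are coprime, $d\mid n$ and $A=\Lambda_{n/d}$. This proves

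\begin{prop}\label{ext}
Every extension of $\w^\Gamma$ is either $\w^\Delta$ with $\Delta\subset\Gamma$, or is isomorphic to a lattice algebra $\Lambda_n$. For $\Gamma=1$ only $\w$ and $\Lambda_1$ occur.
\end{prop}

\section{Partition Functions for the $c_{p,1}$ models}

The category $\Rep\Lambda_n$ is semisimple and $\cB_\Delta$ is not. By propositions \ref{glue} and \ref{ext}, the two chiral algebras of a bulk theory are therefore of the same kind. For lattice algebras $L_0$ is diagonalizable. For algebras $\w^\Delta$ it is not diagonalizable on $P\in\cB_\Delta$, and so not on $\cH$, by the remark following (\ref{adj}).

\subsection{The Gaussian theories}

The Gaussian partition function is
\begin{equation}
 Z[x]=Z[1/x]=\frac1{|\eta|^2}\sum_{a,b\in\BZ}q^{(a+bx)^2/4x}\,\bar q^{(a-bx)^2/4x}.
\end{equation}
It is modular invariant. The $Z[x]$ with $x\geq1$ are linearly independent, because the smallest positive total exponent in $|\eta|^2Z[x]$ is $1/2x$.

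A braided equivalence $\Rep\Lambda_n\to\Rep\Lambda_{n'}$ requires $n=n'$. It is given by $j\mapsto\omega j$, where $\omega\in\BZ_{2N}$ and $\omega^2\equiv1$ modulo $4N$. The coprime integers $(\omega\pm1)/2$ have a product divisible by $N$. So these $\omega$ correspond to the coprime factorizations
\begin{equation}\label{uv}
 N=uv,\qquad\omega\equiv1\ \ (2u),\qquad\omega\equiv-1\ \ (2v).
\end{equation}
The map $j\mapsto\omega j$ preserves twists iff $\omega\beta\equiv\beta$ modulo $2N$, that is, iff
\begin{equation}\label{spin}
 v\mid(p-1)n .
\end{equation}
The integer pairs $(k,k')$ with $k'\equiv\omega k$ modulo $2N$ are exactly the pairs $(av+bu,av-bu)$. Under condition (\ref{spin}) we therefore have
\begin{equation}\label{gauss}
 \sum_j\chi(\cF_j)\overline{\chi(\cF_{\omega j})}
 =\frac1{|\eta|^2}\sum_{k\in\BZ_{2N}}\Theta_{k,N}\overline{\Theta_{\omega k,N}}=Z[u/v].
\end{equation}

After absorbing a sign in $\omega$, the algebra of proposition \ref{glue} is $\bigoplus_j\cF_j\boxtimes\cF_{\omega j}$. It has integer spins iff (\ref{spin}) holds. A prime dividing both $v$ and $p$ would occur in $v$ to a higher power than in $(p-1)n$. So $v=b^2$ and $u=pa^2$, where $n=ab$ with $a,b$ coprime, and (\ref{spin}) reads $b\mid p-1$.

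\begin{prop}\label{boson}
The non-logarithmic bulk theories are free bosons with background charge. Their partition functions are exactly the $Z[pa^2/b^2]$ with $a,b$ coprime positive integers and $b\mid p-1$. The chiral algebras are then $\Lambda_{ab}$.
\end{prop}

\subsection{Gluing of the logarithmic theories}

We must find the ribbon equivalences $\cB_\Gamma\to\cB_{\Gamma'}$. We begin with $\cC$ itself, following the idea used in \cite{DEN18} for roots of unity of odd order.

Let $\psi$ be a tensor autoequivalence of $\cC$ which fixes $X_2^+=I(L_{1,2})$. The pairing $X_2^+\otimes X_2^+\to\one$ is unique up to a factor, which can be absorbed in the isomorphism $\psi X_2^+\cong X_2^+$. So $\psi I$ and $I$ are isomorphic tensor functors on the Temperley-Lieb category generated by $L_{1,2}$. They are then isomorphic on its additive and idempotent completion, the category of tilting modules. This category contains all projectives of $\cR$, and both functors are exact. Hence $\psi I\cong I$.

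Every $\w$-module $M$ is the coequalizer of $I(\w\otimes M)\rightrightarrows I(M)$. Consequently a tensor functor on $\cC$ is determined by its composite with $I$ and by the image of the multiplication map $I(\w)\to\one$, see \cite{GaNe21}. For $\psi$ this image is an algebra map $I(\w)=\cO(G)\otimes\one\to\one$, that is, a point of $G$. The automorphisms of $\w$ realize all such points. So $\psi$ is isomorphic to the action of some $\gamma\in G$, and $\gamma$ is unique by (W3).

A ribbon autoequivalence does fix $X_2^+$. The only other simple object with $\FP=2$ is $X_2^-$. Since $h_{2,2}-h_{1,2}=3p/4-1$, the twists differ unless $4\mid p$. In that case the quantum dimensions are non-zero and opposite.

Now let $\varphi:\cB_\Gamma\to\cB_{\Gamma'}$ be a ribbon equivalence. By proposition \ref{ext}, $\w$ is the only extension whose representation category is non-semisimple of dimension $2p^3$. Hence $\varphi(\w)\cong\w$ as algebras. This induces an isomorphism $\iota:\Gamma\to\Gamma'$ of their automorphism groups, and an equivalence $\Phi$ of their module categories with $\Phi g\cong\iota(g)\Phi$. On $\cC$ we have $\Phi\cong\gamma$, so $\iota(g)=\gamma g\gamma^{-1}$. We use $\gamma$ to identify the right chiral algebra with $\w^\Gamma$. Then
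\begin{equation}\label{norm}
 \Gamma'=\Gamma,\qquad\varphi(\w)\cong\w,\qquad\iota=\id,\qquad\Phi|_\cC=\id .
\end{equation}
We call any braided autoequivalence with these properties \emph{normalized}. It fixes each subalgebra $\w^\Delta$. So it induces normalized autoequivalences of all $\cB_\Delta$, $\Delta\subset\Gamma$, which commute with restriction of modules.

The functor $\Phi$ preserves the grading of $\cD$ and the half-braidings of the objects of $\cC$. Let $\mathrm{Eq}(\Gamma)$ be the group of classes of tensor autoequivalences of $\cD$ which do so and are the identity on $\cC$. By (A2), $\cB_\Gamma$ is the centralizer of $\cC^\rev$ in the center of $\cD$. So each $\Phi\in\mathrm{Eq}(\Gamma)$ comes from a normalized $\varphi$, and $\varphi$ depends only on the class of $\Phi$ as a tensor functor.

The theory of crossed braided extensions \cite[\S\S2, 8]{DaNi21} gives an exact sequence, compatible with restriction to subgroups,
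\begin{equation}\label{seq}
 H^2(\Gamma,\BC^\times)\longrightarrow\mathrm{Eq}(\Gamma)\stackrel{\eps}{\longrightarrow}\Hom(\Gamma,\{\pm1\})\stackrel{o}{\longrightarrow}H^3(\Gamma,\BC^\times).
\end{equation}
Here $\{\pm1\}$ is the group $\{\one,J\}$ of invertible objects of $\cC$, and the maps are as follows. Each $\cD_g$ is an invertible $\cC$-module category, so $\Phi$ acts on it by tensoring with an invertible object $\eps(g)$. Given $\eps$, the tensor structure of $\Phi$ on $\cD_g\times\cD_h$ is fixed up to a scalar. The failure of its associativity is the cocycle $o(\eps)$. The first map rescales the tensor structure of the identity functor by a 2-cocycle.

We show that this rescaling, which is discrete torsion, does not change the theory. Choose isomorphisms $\nu_g:g(J)\to J$, and let $w(g,h)=\nu_{gh}\,g(\nu_h)^{-1}\nu_g^{-1}\in\BC^\times$. For $M\in\cD_g$ consider
\[
 J\otimes M\longrightarrow M\otimes J\longrightarrow g(J)\otimes M\stackrel{\nu_g}{\longrightarrow}J\otimes M ,
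\]
where the first two maps are crossed braidings. The composite is $\id_J\otimes t_M$ for a natural automorphism $t_M$. The hexagon identities give $t_{M\otimes M'}=w(g,h)\,t_M\otimes t_{M'}$ for $M'\in\cD_h$. So rescaling by $w$ yields a tensor functor isomorphic to the identity.

The class of $w$ is that of the projective action of $\Gamma$ on the top doublet of $J$. For finite rotation groups, $H^2(\Gamma,\BC^\times)$ is $\BZ_2$ if $\Gamma$ contains $\BZ_2\times\BZ_2$ and is zero otherwise. In the first case two commuting rotations anticommute on the doublet, so $w$ is non-trivial. Thus $w$ always generates $H^2(\Gamma,\BC^\times)$.

\begin{prop}\label{unique}
Every logarithmic bulk theory is isomorphic to one given by a normalized ribbon autoequivalence of some $\cB_\Gamma$. It is determined by $\Gamma$ and the character $\eps:\Gamma\to\{\pm1\}$.
\end{prop}

\subsection{Cyclic groups}

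Let $\Gamma=\BZ_n\subset T$, and let $\varphi$ be normalized. Then $\Phi$ fixes the algebra $\Lambda_1$, whose equivariant structure is unique. So $\varphi$ fixes $\Lambda_n$, and $\varphi\cF_j\cong\cF_{\omega j}$ with $\omega$ as in (\ref{uv}). It also fixes the top $X_{2,p-1}$ of $\cF_0$, which is the socle of $\cF_{-2n}$. Hence $2n\omega\equiv2n$ modulo $2N$, or
\begin{equation}\label{screen}
 v\mid2n .
\end{equation}
In free field language, the gluing must preserve the screening charge.

Each prime in $v$ occurs there to its full power in $pn^2$. So (\ref{screen}) leaves three cases:
\[
 v=1;\qquad v=2,\ \ p\equiv2\ (4),\ \ n\text{ odd};\qquad v=4,\ \ p\text{ odd},\ \ n\equiv2\ (4).
\]
The second case violates (\ref{spin}) and is not ribbon. The other two satisfy (\ref{spin}), so $\varphi$ then preserves the twists of all simple modules.

For $v=1$ the functor $\Phi$ fixes all $\cM_t$, so $\eps=1$. For $v=4$, $(\omega-1)/n$ is an odd multiple of $p$. Then $\Phi\cM_{1/n}=\cM_{1/n+p}$, so $\eps\neq1$.

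The composition factors listed in (W4) give the reciprocity $[P_Y]=\sum_j[\cF_j:Y]\,[\cF_j]$ for every simple $Y$. This turns (\ref{Zsum}) into (\ref{gauss}). For ribbon $\varphi$ we get
\begin{equation}\label{Zcyc}
 Z_{\BZ_n}=Z[pn^2]\quad\text{if }\eps=1,\qquad Z_{\BZ_n}=Z[pn^2/16]\quad\text{if }\eps\neq1 .
\end{equation}

It remains to realize $\eps\neq1$. Let $p$ be odd and take first $n=2$. We use a simple current automorphism, cf.\ \cite{Edi20} for the semisimple case. The object $K=X_{2,1}$ has order four, $K^2$ is the sign representation of $\Gamma$, and $UK=J$. Its self-braiding $\zeta$ is that of $J$, so $\zeta^2=\theta_J^{-2}=e^{-\pi i(3p-2)}=-1$. The powers of $K$ thus span a category equivalent to $\BZ_4$-graded vector spaces with trivial associator and braiding $\zeta^{ab}$.

Grade $\cB_\Gamma$ by $d\in\BZ_4$, such that the monodromy of $K$ with $X$ is $\zeta^{d(X)}$, and put
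\begin{equation}
 \varphi(X)=K^{-d(X)}\otimes X .
\end{equation}
The braiding of $X$ with $K^{-d(Y)}$ makes $\varphi$ a tensor functor. It changes $c_{X,Y}$ by two factors. One is the braiding of $K^{-d(X)}$ with $K^{-d(Y)}$, which is $\zeta^{d(X)d(Y)}$. The other is the monodromy of $K^{-d(X)}$ with $Y$, which is $\zeta^{-d(X)d(Y)}$. So $\varphi$ is braided. As $d(K)=2$, it maps degree $d$ onto degree $-d$ and is an equivalence.

The algebras $\w$ and $\Lambda_2$ have degree zero and are fixed. The degree is even exactly on untwisted modules. So $\Phi$ fixes $X_2^+$ and maps each twisted $\cM_t$ to $J\otimes\cM_t$. By section 3.2, $\Phi|_\cC\cong\gamma\in G$. This $\gamma$ commutes with $\Gamma$ and fixes $\Lambda_1$, so it lies in $T$ and fixes all $\cM_t$. Hence $\gamma^{-1}\varphi$ is normalized with $\eps\neq1$, and $o(\eps)=0$ for $\BZ_2$.

For $n=2m$ with $m$ odd, $o(\eps)$ vanishes on both Hall subgroups $\BZ_2$ and $\BZ_m$, and so it vanishes.

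\begin{prop}\label{cyc}
For $\Gamma=\BZ_n$, a bulk theory with $\eps\neq1$ requires $p$ odd and $n\equiv2$ modulo $4$, and under these conditions $o(\eps)=0$. The partition functions are (\ref{Zcyc}). For odd $p$, every normalized autoequivalence preserves the twists of the simple modules.
\end{prop}

\subsection{Dihedral and exceptional groups}

We call $(\Gamma,\eps)$ \emph{admissible} if $\eps=1$, or if $p$ is odd and every $g$ with $\eps(g)=-1$ has order $2$ modulo $4$. By proposition \ref{cyc}, applied to the cyclic subgroups, only admissible pairs occur. The groups $A_4$ and $A_5$ have no non-trivial sign character, and that of $S_4$ is $-1$ on elements of order four. So $\eps\neq1$ is possible only for cyclic groups and for the dihedral groups $D_n$ of order $2n$.

We now show that every admissible pair occurs. For $\eps=1$ take $\varphi=\id$. Otherwise $o(\eps)$ vanishes on all cyclic subgroups, by proposition \ref{cyc}. We claim that these subgroups detect $H^3(D_n,\BC^\times)=H^4(D_n,\BZ)$. For odd $n$ this holds because the Sylow subgroups are cyclic. For even $n$ the group has order $4n$ \cite{Han93}, so it suffices to show that restriction to the three classes of maximal cyclic subgroups,
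\[
 H^4(D_n,\BZ)\longrightarrow\BZ_n\oplus\BZ_2\oplus\BZ_2,
\]
is onto. The second Chern class of the three-dimensional rotation representation restricts to a generator on each of them, say to $(1,1,1)$. The squared first Chern classes of the two sign characters which are non-trivial on $\BZ_n$ restrict to $(n^2/4,1,0)$ and $(n^2/4,0,1)$. These three vectors add up to $(1,0,0)$, so they generate.

Thus $o(\eps)=0$, and (\ref{seq}) provides a normalized braided $\varphi$. We must check that it is ribbon. The ribbon twists $\theta$ and $\varphi^{-1}(\theta)$ differ by a tensor automorphism $\tau$ of the identity. Both are compatible with duals, so $\tau^2=1$. By proposition \ref{reps}, each simple object is a summand of the restriction of a simple $\w^\Delta$-module with $\Delta$ cyclic. By proposition \ref{cyc}, $\tau$ is then trivial on simple objects. A unipotent involution is trivial, so $\varphi$ is ribbon.

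Next we compute the partition function $Z_\Gamma$. We reduce it to cyclic subgroups, as P.~Ginsparg did at $c=1$ \cite{Gin88}. Split (\ref{Zsum}) into its untwisted and twisted parts, $Z_\Gamma=Z_\Gamma^{\rm u}+Z_\Gamma^{\rm t}$.

Since $\Phi|_\cC=\id$, the functor $\varphi$ changes an untwisted object only through its equivariant structure. On multiples of a simple $X\in\cC$ it multiplies that structure by a character. So $\varphi X(\rho)=X(\rho\otimes\kappa_X)$ for a character $\kappa_X$ of $\Gamma$, and the characters for a subgroup are the restrictions of these. Orthogonality of the characters of $\tilde\Gamma$ gives
\[
 |\Gamma|\,Z^{\rm u}_\Gamma=\sum_{g\in\Gamma}f(g),\qquad
 f(g)=\sum_X\kappa_X(g)\,\tr_{P_X}\!\big(\tilde g\,q^{L_0-c/24}\big)\,\tr_X\!\big(\tilde g^{-1}\bar q^{\,L_0-c/24}\big),
\]
where $\tilde g$ is either lift of $g$. The same function $f$ serves for every subgroup, and $f(1)=Z[p]$ by (\ref{Zcyc}).

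For a simple $\cM\in\cD_g$, $g\neq1$, let $z(\cM)$ be the contribution of its $\Delta_g$-eigenspaces to (\ref{Zsum}). It is the same for $\Gamma$ and for $\Delta_g$, because $\varphi$ commutes with restriction. Using the orbit lengths of proposition \ref{reps}, we find
\[
 |\Gamma|\,Z_\Gamma^{\rm t}=\sum_{g\neq1}\ \sum_{\cM\in\cD_g}|\Delta_g|\,z(\cM)=\sum_\Delta|\Delta|\,Z^{\rm t}_\Delta ,
\]
where $\Delta$ runs through the maximal cyclic subgroups. The sets $\Delta\setminus\{1\}$ partition $\Gamma\setminus\{1\}$. Adding both parts therefore gives
\begin{equation}
 |\Gamma|\,Z_\Gamma-Z[p]=\sum_\Delta\big(|\Delta|\,Z_\Delta-Z[p]\big).
\end{equation}
A non-cyclic $\Gamma$ has three orbits of poles on the sphere. Their stabilizers $\Delta_i$ have the orders $(2,2,n)$, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$, and $\sum_i1/|\Delta_i|=1+2/|\Gamma|$. Each $\Delta$ has two poles. Hence
\begin{equation}\label{Zgen}
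 Z_\Gamma=\tfrac12\big(Z_{\Delta_1}+Z_{\Delta_2}+Z_{\Delta_3}-Z[p]\big),
\end{equation}
with $Z_{\Delta_i}$ given by (\ref{Zcyc}) for the restriction of $\eps$.

Finally, no two of the arguments in (\ref{Zcyc}) are equal or reciprocal. By linear independence, $Z_\Gamma$ determines the orders $|\Delta_i|$ and the restrictions of $\eps$. These determine $(\Gamma,\eps)$ up to conjugation. Here we use that the three non-trivial characters of $D_2$ are conjugate in $S_4$, and that the two characters of $D_{2m}$ with dihedral kernel are conjugate in $D_{4m}$. Conjugate pairs give isomorphic theories by proposition \ref{unique}. We arrive at our main result.

\begin{prop}\label{main}
Let $p\geq2$. The isomorphism classes of logarithmic bulk theories in the sense of section 1.2 correspond bijectively to the conjugacy classes of admissible pairs $(\Gamma,\eps)$. Both chiral algebras are $\w^\Gamma$, and the theory is determined by its partition function. For every $p$ there are the theories with $\eps=1$:
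\[
\begin{array}{l|l}
 \Gamma & Z\\ \hline
 \BZ_n,\ n\geq1 & Z[pn^2]\\[2pt]
 D_n,\ n\geq2 & \frac12\big(Z[pn^2]+2Z[4p]-Z[p]\big)\\[2pt]
 A_4 & \frac12\big(Z[4p]+2Z[9p]-Z[p]\big)\\[2pt]
 S_4 & \frac12\big(Z[4p]+Z[9p]+Z[16p]-Z[p]\big)\\[2pt]
 A_5 & \frac12\big(Z[4p]+Z[9p]+Z[25p]-Z[p]\big)
\end{array}
\]
For even $p$ there are no others. For odd $p$ there are exactly three further series:
\[
\begin{array}{l|l|l}
 \Gamma & \ker\eps & Z\\ \hline
 \BZ_{2m},\ m\geq1\text{ odd} & \BZ_m & Z[pm^2/4]\\[2pt]
 D_n,\ n\geq2 & \BZ_n & \frac12\big(Z[pn^2]+2Z[p/4]-Z[p]\big)\\[2pt]
 D_{2m},\ m\geq3\text{ odd} & D_m & \frac12\big(Z[pm^2/4]+Z[4p]+Z[p/4]-Z[p]\big)
\end{array}
\]
Every other bulk theory is one of the free bosons of proposition \ref{boson}.
\end{prop}

\section{Discussion: The Moduli Space}

We close by comparing our list with the proposal of \cite{Flo95}. The amplitudes considered there contain terms proportional to $\log q$. A trace over the space of states has no such terms, so we compare the power series parts. All partition functions in proposition \ref{main} are modular invariant and have $c_{\rm eff}=1$, although neither property was assumed.

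The \emph{A-D-E} pattern is confirmed, with its own exceptional points at every central charge $c_{p,1}$. The first table is the list of orbifolds of the $\widehat{su}(2)_1$ model with all arguments multiplied by $p$. Its first entry is the theory of \cite{GaKa99,GaRu08}, and for $p=2$ orbifolds of this type go back to \cite{Kau95}. The second table has no separate counterpart at $c=1$. If one formally sets $p=1$, then $Z[1/4]=Z[4]$, and its entries fall on the usual circle and orbifold lines.

The Gaussian line is not reproduced at fixed $p$. By (\ref{screen}), Jordan cells survive only at a discrete set of radii. In particular, every bulk theory with the full triplet symmetry on both sides has $Z=Z[p]$. The non-diagonal invariants $Z[u/v]$ with $uv=p$ and coprime $u,v>1$, which appear in proposition 4 of \cite{Flo95}, belong to no bulk theory of our class at $c_{p,1}$. The first example is $Z[3/2]$ at $c=-24$. The first logarithmic theory with non-trivial gluing occurs at $c=-7$ and has $Z=Z[3/4]$.

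As a by-product, proposition \ref{reps} counts the irreducible $\w^\Gamma$-modules. For non-cyclic $\Gamma$ their number is $p\,|\mathrm{Irr}\,\tilde\Gamma|+p\sum_i|\Delta_i|(|\Delta_i|-1)$. This is $p(n^2+7)$ for $D_n$, for which a conjectural list was given in \cite{ALM13}. For $A_4$, $S_4$ and $A_5$ it is $21p$, $28p$ and $37p$.

Our hypothesis on the chiral symmetry is part of the result. We have not shown that $c=c_{p,1}$, $c_{\rm eff}=1$ and $C_2$-cofiniteness alone force a chiral algebra to contain some $\w^\Gamma$ with $\Gamma$ finite. That question remains open.

\end{document}
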